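\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Din}{D_{\mathrm{in}}}
\newcommand{\Dout}{D_{\mathrm{out}}}
\newcommand{\Lb}{\underline{L}}

\title{A short proof of the stability in exponential time of\\
Minkowski space-time with a translation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Huneau's theorem on the stability in exponential time of Minkowski
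space-time with a translation space-like Killing field. The reduced problem is posed in
dimension $2+1$, where the scalar field determines the whole curvature tensor. We therefore
solve no wave equation for the metric, and recover it from the curvature by applying a
Poincar\'e lemma twice. One contraction produces the solution, the initial data for the metric
and the behaviour at space-like infinity. The argument reaches the time $\exp(c/\ep^2)$ instead
of $\exp(1/\sqrt\ep)$, with uniformly bounded energies.
\end{abstract}

\section{Introduction}

This paper is about small solutions of the system
\begin{equation}\label{sys}
\Box_g\phi=0,\qquad R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi,
\end{equation}
where $\phi$ is a function and $g$ a Lorentzian metric in dimension $2+1$. It describes the
$3+1$ vacuum space-times which have a hypersurface orthogonal, space-like translation Killing
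field. These are not asymptotically flat, so the theorems of Christodoulou and Klainerman
\cite{CK} and of Lindblad and Rodnianski \cite{LR} do not apply to them.

Expanding solutions with compact slices were treated by Choquet-Bruhat and Moncrief \cite{CBM}.
For data of size $\ep$ on $\R^2$, Huneau \cite{H16} constructed a solution up to the time
$\exp(1/\sqrt\ep)$ and described its decay. She later obtained global existence when the data
for $\phi$ have compact support \cite{H18}. Both proofs use generalized wave coordinates, and
we know of no other proof which does not assume a further symmetry. Our purpose is to prove
the main theorem of \cite{H16} by a much shorter argument.

\subsection{Einstein equations in an orthonormal frame}

In wave coordinates $g$ solves a wave equation with source $\partial\phi\,\partial\phi$, and
one of its components does not decay near the light cone. A large part of \cite{H16} serves to
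keep this component from affecting the others.

In dimension $2+1$ the wave equation for $g$ can be avoided. The curvature form is an explicit
quadratic expression $\cR$ in $d\phi$, and an orthonormal coframe $e$ and its connection form
$\omega$ satisfy Cartan's equations
\begin{equation}\label{cartan}
d\omega+\omega\wedge\omega=\cR,\qquad de+\omega\wedge e=0.
\end{equation}
We integrate these equations inwards from space-like infinity. As
$\int(\partial\phi)^2r\,dr=O(\ep^2)$, the expected sizes are
\[
|\omega|\lesssim\frac{\ep^2}{1+t+r},\qquad |g-m|\lesssim\ep^2\,\frac{1+|r-t|}{1+t+r},
\]
where $m$ is the Minkowski metric. On such a background the vector field method for $\phi$
loses only a factor $(1+t)^{C\ep^2}$, and no null condition is needed. This is the behaviour of
cubic wave equations in two space dimensions; see the introduction of \cite{Yu} for an account
of them.

\subsection{The background metric}

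Let $(r,\theta)$ be polar coordinates on $\R^2$ and $q=r-t$. Fix a smooth function $\chi$ which
vanishes for $q\le1$ and equals $1$ for $q\ge2$. The curvature has nonzero flux, so $g$ is
conical at space-like infinity. We compare it with the metrics of \cite{H16},
\begin{equation}\label{gb}
g_b=-dt^2+dr^2+\big(r+\chi(q)b(\theta)q\big)^2d\theta^2+J(\theta)\chi(q)\,dq\,d\theta.
\end{equation}
The functions $b$ and $J$ are among the unknowns.

\subsection{The initial data}

We denote by $H^k_\delta$ the completion of $C_c^\infty(\R^2)$ for the norm
$\sum_{|\alpha|\le k}\|(1+r)^{\delta+|\alpha|}\nabla^\alpha u\|_{L^2}$. We prescribe
$(\phi,\partial_t\phi)|_{t=0}$ in $H^{N+1}_\delta\times H^N_{\delta+1}$. As in \cite{H16}, the
data for $g$ are constructed together with $b$, and depend on the final time $T$. There they are
supplied by a separate study of the constraint equations \cite{Hc}. Here the constraints are
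solved at the same time as the other equations.

\subsection{Some basic tools}

We work on $M=[0,T]\times\R^2$, with slices $\Sigma_t=\{t\}\times\R^2$. Implicit constants
depend only on $N$, $\delta$ and fixed cut-off functions, and never on $T$ or $\ep$. The spaces
$L^2$ and $H^{\pm1}$ are taken on $\Sigma_t$, and bounds which are uniform in $t$ are meant in
$L^\infty(0,T)$. Tensors are differentiated and measured through their Cartesian components.
We set
\[
\tau_-=1+|q|,\qquad\tau_+=1+t+r,\qquad q_\pm=\max(\pm q,0),
\]
\[
L=\partial_t+\partial_r,\qquad U=r^{-1}\partial_\theta,\qquad
\partial_q=\tfrac12(\partial_r-\partial_t).
\]
The regions $\Din=\{r\le\frac{1+t}2\}$ and $\Dout=\{r\ge\frac{1+t}4\}$ cover $M$. We have
$\tau_\pm\simeq1+t$ on $\Din$, and $r\simeq\tau_+$ on $\Dout$. We fix a smooth function $\zeta$
of $r/(1+t)$, equal to $0$ for $r\le\frac{1+t}4$ and to $1$ for $r\ge\frac{1+t}3$.

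\paragraph{Vector fields.}
Let $Z$ range over Klainerman's vector fields \cite{Kl}, namely $\partial_\alpha$,
$\partial_\theta$, $\Omega_i=t\partial_i+x^i\partial_t$ and $S=t\partial_t+r\partial_r$. Let
$|f|_k=\sum_{|I|\le k}|Z^If|$. We have the classical inequalities
\begin{gather}
\tau_-|\partial f|_k\lesssim|f|_{k+1},\qquad
\sum_{|\alpha|\le k}\tau_-^{|\alpha|}|\partial^\alpha f|\lesssim|f|_k\lesssim
\sum_{|\alpha|\le k}\tau_+^{|\alpha|}|\partial^\alpha f|,\label{Z1}\\
|f|_k\simeq\sum_{i+j+l\le k}\tau_-^i\,r^j\,|\partial_r^iL^j\partial_\theta^lf|
\quad\text{on }\Dout.\label{Z2}
\end{gather}
The equivalence \eqref{Z2} comes from $S=tL+q\partial_r$ and
$\frac{x^i}r\Omega_i=rL-q\partial_r$. These show that on $\Dout$ the fields $Z$ and the fields
$\partial_r,q\partial_r,rL,\partial_\theta$ are combinations of each other, with coefficients
smooth in the bounded variables $\theta$, $t/r$, $1/r$.

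\paragraph{Averages on shells.}
The \emph{shell} with centre $(t,r)$ is the set
$\mathcal S=\{x':\big||x'|-r\big|\le\frac14\tau_-(t,r)\}$ in $\Sigma_t$. Its area is comparable
to $\tau_+\tau_-$. A \emph{weight} is a positive function $v(t,r)$ whose values on any one shell
are comparable, with a uniform constant; $\tau_+$ and $\tau_-$ are weights. We define
\[
[f]_k(t,r)=\Big(\frac1{|\mathcal S|}\int_{\mathcal S}|f|_k^2\,dx'\Big)^{\frac12},\qquad
\|f\|_{k,v}=\sup_{t,r}\frac{[f]_k}{v},\qquad
v^*(t,r)=\frac1{\tau_+}\int_r^\infty(\tau_+v)(t,r')\,dr'.
\]
The next lemma, proved in Appendix \ref{app}, lets us treat these averages like pointwise
values. Its first part is a local Klainerman--Sobolev inequality.

\begin{lm}\label{shell}
Let $v$ be a weight.
\begin{enumerate}
\item[(i)] We have $\sup_{\mathcal S}|f|_k\lesssim[f]_{k+2}$, and
$[ff']_k\lesssim[f]_k[f']_k$ if $k\ge3$.
\item[(ii)] We have $\|v[f]_k\|_{L^2}\simeq\|v|f|_k\|_{L^2}$.
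\item[(iii)] If $v^*$ is finite, then it is a weight, $\tau_-v\lesssim v^*$, and
\[
\int_r^\infty\|f(t,r',\cdot)\|_{L^2(\Sp)}\,r'dr'\lesssim\|f\|_{0,v}\,(\tau_+v^*)(t,r).
\]
\end{enumerate}
\end{lm}

\subsection{Main result}

\begin{thm}\label{main}
Let $0<\delta<1$ and $N\ge7$. There is $c>0$ with the following property. Assume that
\[
\|\phi_0\|_{H^{N+1}_\delta}+\|\phi_1\|_{H^N_{\delta+1}}\le\ep,\qquad \ep^2\log(2+T)\le c.
\]
Then there are functions $b,J$ of size $O(\ep^2)$ in $W^{N+1,2}(\Sp)$ and a solution
$(\phi,\,g=g_b+\wt g)$ of \eqref{sys} on $[0,T]\times\R^2$, with
$(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)$, which satisfies the following estimates.
For $|I|\le N$, uniformly in $t$,
\begin{equation}\label{m1}
\|(1+q_+)^{1+\delta}\partial Z^I\phi\|_{L^2}\lesssim\ep,\qquad
\|(1+q_+)^{1+\delta}\partial Z^I\wt g\|_{L^2}\lesssim\ep^2.
\end{equation}
For $|I|\le N-5$ and $r\le t$,
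\begin{equation}\label{m2}
|Z^I\phi|\lesssim\ep\,\frac{(1+\log\tau_-)^2}{\sqrt{\tau_+\tau_-}},\qquad
|Z^I\wt g|\lesssim\ep^2\,\frac{\sqrt{\tau_-}}{\tau_+}.
\end{equation}
For all $\theta$,
\begin{equation}\label{m3}
\Big|b(\theta)+\int_0^\infty(\partial_q\phi)^2(T,r,\theta)\,r\,dr\Big|
\lesssim\frac{\ep^2}{\sqrt{1+T}}.
\end{equation}
\end{thm}

\paragraph{Comments on Theorem \ref{main}}
\begin{itemize}
\item It contains the main theorem of \cite{H16}. That theorem assumes $\frac12<\delta<1$,
$N\ge40$ and $T\lesssim\exp(1/\sqrt\ep)$, so our hypotheses hold for small $\ep$. It provides
$b,J\in W^{N,2}$ and a chart in which
\[
g=g_b+\Upsilon(r/t)\big(\tfrac14g_{\Lb\Lb}\,dq^2+\tfrac12g_{U\Lb}\,r\,dq\,d\theta\big)+\wt g,
\]
where $\Upsilon$ is a cut-off function and the coefficients $g_{\Lb\Lb}$, $g_{U\Lb}$ are allowed
to have growing energies. We take both coefficients equal to $0$. The remaining conclusions
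are \eqref{m3}; the bound $\ep(1+t)^{C\sqrt\ep}$ for the norms in \eqref{m1}, with smaller
weights; and, for $|I|\le\frac N2+2$, $r<t$ and every $\rho>0$,
\[
|Z^I\phi|\le C(\rho)\ep\,\tau_+^{-\frac12}\tau_-^{-\frac12+4\rho},\qquad
|Z^I\wt g|\le C(\rho)\ep\,\tau_+^{-\frac12+\rho}.
\]
They all follow from \eqref{m1}--\eqref{m3}.
\item The statement in \cite{H16} leaves the chart free, and ours is not the generalized wave
chart used in its proof. Our gauge is the one fixed by \eqref{fix} below.
\item The restriction on $T$ enters through Gronwall's inequality and the contraction. We do not
recover the global result of \cite{H18}.
\end{itemize}

\paragraph{Similarities with earlier work}
\begin{itemize}
\item The metrics $g_b$, and the idea of fitting $b$ at the final time, are from \cite{H16}. That
a better gauge makes the problem cubic was observed in \cite{H18}.
\item The first order form of $2+1$ gravity is classical, see \cite{Wi}. In $3+1$ dimensions,
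Luk, Oh and Warnick \cite{LOW} also obtain the metric by integration from a quantity which
solves a wave equation.
\item To invert $d$ by a homotopy operator, and then remove the error by the Bianchi identity,
is the method of Kuranishi \cite{Ku}. Our operator is assembled from de Rham's regularization
\cite{dR} and the Poincar\'e lemma with compact supports \cite{BT}. Related operators which
preserve supports are constructed in \cite{MT,Nu}.
\item Monotone weights in $q$ are used in energy estimates by Alinhac \cite{Al} and in
\cite{LR}. We combine them with the standard duality argument for $L^2$ solutions.
\end{itemize}

\paragraph{Differences with \cite{H16,H18}}
\begin{itemize}
\item All the components of the metric obey the same estimate. There is no hierarchy of
decompositions or of energies.
\item We estimate $Z^I\phi$ itself in $L^2$. This gives both the energy bounds and the interior
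decay of $\phi$, without an $L^\infty$--$L^\infty$ estimate.
\item The constraints and the choice of $b$ need no separate construction. No result of
\cite{Hc,H16,H18} is used.
\end{itemize}

Section \ref{secstr} contains the algebra. In Section \ref{secproof} we state four propositions
and deduce Theorem \ref{main} from them. They are proved in Sections \ref{secP} to \ref{secint}.

\section{Structure of the equations}\label{secstr}

\subsection{The curvature form}

A coframe is an $\R^3$-valued $1$-form $e=(e^\alpha)$ close to $dx=(dx^\alpha)$. It defines the
metric $g=m_{\alpha\beta}e^\alpha e^\beta$. A connection is a matrix of $1$-forms
$\omega^\alpha{}_\beta$ with $\omega^{\alpha\beta}=-\omega^{\beta\alpha}$, frame indices being
moved with $m$. At each point, $\omega\mapsto\omega\wedge e$ is an isomorphism onto
$\R^3$-valued $2$-forms, and the Levi-Civita connection $\omega_g$ is the solution of
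$de+\omega_g\wedge e=0$. Given a function $\phi$, we write $d\phi=\psi_\alpha e^\alpha$ and set
\begin{equation}\label{defR}
\sigma^\alpha=\psi^\alpha d\phi-\tfrac14\psi^\gamma\psi_\gamma\,e^\alpha,\qquad
\cR^{\alpha\beta}=\sigma^\alpha\wedge e^\beta-\sigma^\beta\wedge e^\alpha.
\end{equation}
Thus $\cR$ is a quadratic form in $\partial\phi$, with coefficients analytic in $e$.

\begin{lm}\label{alg}
We have $\cR\wedge e=0$. If $\Box_g\phi=0$, then
$d\cR+\omega_g\wedge\cR-\cR\wedge\omega_g=0$. If moreover \eqref{cartan} holds for some
connection $\omega$, then $(\phi,g)$ solves \eqref{sys}.
\end{lm}

\begin{proof}
Write $\sigma_\alpha=\sigma_{\alpha\beta}e^\beta$. Since $\sigma_{\alpha\beta}$ is symmetric,
$\sigma^\beta\wedge e_\beta=0$, which gives the first claim. Next write
$\cR^{\alpha\beta}=\frac12\cR^{\alpha\beta}{}_{\mu\nu}e^\mu\wedge e^\nu$. Then
\[
\cR^{\alpha\beta}{}_{\alpha\nu}=\sigma^\beta{}_\nu+\sigma^\gamma{}_\gamma\,\delta^\beta_\nu
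=\psi^\beta\psi_\nu.
\]
Under \eqref{cartan}, $\cR$ is the curvature of $\omega=\omega_g$, so this is the Ricci tensor,
and the last claim follows. Let $\mathrm D$ be the covariant derivative of $g$. The $3$-form in
the second claim has components
$\mathrm D_\gamma\cR^{\alpha\beta}{}_{\mu\nu}+\mathrm D_\mu\cR^{\alpha\beta}{}_{\nu\gamma}
+\mathrm D_\nu\cR^{\alpha\beta}{}_{\gamma\mu}$.
In dimension three it is determined by its contraction with
$\delta^\gamma_\alpha\delta^\mu_\beta$, which equals
\[
-2\mathrm D_\alpha(\psi^\alpha\psi_\nu)+\mathrm D_\nu(\psi^\alpha\psi_\alpha)
=-2\psi_\nu\Box_g\phi.\qedhere
\]
\end{proof}

\subsection{The background frame}

Regard $L=(1,\cos\theta,\sin\theta)$ and $U=(0,-\sin\theta,\cos\theta)$ as $\R^3$-valued
functions, and let $\Lambda^{\alpha\beta}=U^\alpha L^\beta-L^\alpha U^\beta$. We set
\[
e_b=dx+\chi(q)\big(q\,b\,U+\tfrac12JL\big)d\theta,\qquad
\omega_b=(q\chi)'\,b\,\Lambda\,d\theta.
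\]
We have $L_\alpha dx^\alpha=dq$ and $U_\alpha dx^\alpha=r\,d\theta$. Hence the metric of $e_b$
is $g_b$, and $\Lambda\,dx=U\,dq-L\,r\,d\theta$. It follows that $\omega_b\wedge\omega_b=0$ and
\begin{equation}\label{back}
d\omega_b=(q\chi)''\,b\,\Lambda\,dq\wedge d\theta,\qquad
de_b+\omega_b\wedge e_b=\tfrac12\chi'JL\,dq\wedge d\theta.
\end{equation}
These two forms are supported in $1\le q\le2$. Their integrals over $\Sigma_t$ are
$\int b\Lambda\,d\theta$ and $\frac12\int JL\,d\theta$. Let $\mathcal T$ be the span of
$1,\cos\theta,\sin\theta$. Since
$(\Lambda^{01},\Lambda^{02},\Lambda^{12})=(\sin\theta,-\cos\theta,-1)$, the maps
\begin{equation}\label{iso}
\ell\mapsto\int\ell\Lambda\,d\theta,\qquad\ell\mapsto\int\ell L\,d\theta
\end{equation}
are isomorphisms from $\mathcal T$ onto the antisymmetric matrices and onto $\R^3$.

\section{The fixed point problem and proof of Theorem \ref{main}}\label{secproof}

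\subsection{Weights and norms}

We use the weights
\[
w=\frac{(1+q_+)^\delta}{(1+\log(1+q_-))^2},\qquad\Phi=\frac1{w\sqrt{\tau_+\tau_-}},
\]
\[
v_1=\frac1{\tau_+(1+q_+)^{1+2\delta}},\qquad v_0=\frac{v_1}{\tau_+}+\frac{\Phi^2}{\tau_-},
\qquad v_2=\tau_-v_1,\qquad\hat v=\frac{v_1}{\sqrt{1+q_-}}.
\]
The weights $\Phi,v_0,v_1,v_2$ measure the scalar field, the curvature, the connection and the
coframe. The weight $\hat v$ is an improvement of $v_1$ for $r<t$. Direct integration gives
\begin{equation}\label{star}
v_0^*\lesssim v_1,\qquad v_1^*\lesssim v_2,\qquad\hat v^*\lesssim\tau_-\hat v.
\end{equation}

Our unknown is $\cU=(b,J,\wt\omega,\wt e)$. It determines $\omega=\omega_b+\wt\omega$,
$e=e_b+\wt e$ and $g$. We set
\begin{align*}
\|\cU\|_k&=\|b\|_{W^{k,2}}+\|J\|_{W^{k,2}}+\|\wt\omega\|_{k,v_1}+\|\wt e\|_{k,v_2},\\
\|\phi\|_{(k)}&=\sup_t\sum_{|I|\le k}\big(\|wZ^I\phi\|_{L^2}
+\|w\,\partial Z^I\phi\|_{H^{-1}}\big).
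\end{align*}
The forms $e-dx$ and $\omega$ are linear in $\cU$. By the definitions and \eqref{Z2},
\begin{equation}\label{sizes}
[e-dx]_k\lesssim\|\cU\|_k\frac{\tau_-}{\tau_+},\qquad
[\omega_b]_k+[\omega]_k\lesssim\frac{\|\cU\|_k}{\tau_+},\qquad
[\phi]_k\lesssim\|\phi\|_{(k)}\Phi,
\end{equation}
and the norms $\|\cdot\|_{k,v_0}$ of the two forms \eqref{back} are $O(\|b\|_{W^{k,2}})$ and
$O(\|J\|_{W^{k,2}})$.

The curvature has one derivative less than $\phi$, so we need a weaker norm for it. We let
$\|f\|^-_{k,v}$ be the infimum of the numbers $C$ such that, on each slice and for each
$|I|\le k$,
\[
Z^If=f_0+\partial_1f_1+\partial_2f_2\qquad\text{with }[f_j]_0\le Cv.
\]
Clearly $\|f\|^-_{k,v}\le\|f\|_{k,v}$.

\subsection{Proof of Theorem \ref{main}}

The first proposition is a weighted Poincar\'e lemma. It is proved in Section \ref{secP}.

\begin{prp}\label{pP}
There is a linear operator $P$ from $p$-forms to $(p-1)$-forms on $M$, for $p=2,3$, which
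preserves $C_c^\infty(M)$ and has the following properties. If $v$ is a weight with $v^*$
finite and $F$ is of class $C^k$, then
\begin{equation}\label{Pest}
\|PF\|_{k,v^*}\lesssim\|F\|^-_{k,v}.
\end{equation}
If $F$ is a $C^1$ $2$-form with $|F|_1=O(r^{-2-2\delta})$ as $r\to\infty$, then
$|\int_{\Sigma_0}F|\lesssim v^*(0,0)\|F\|^-_{0,v}$ and
\begin{equation}\label{hom}
F=dPF+P\,dF+\Big(\int_{\Sigma_t}F\Big)\xi.
\end{equation}
Here $\xi$ is a fixed $2$-form supported in $\Din$, with $|\xi|\lesssim(1+t)^{-2}$.
\end{prp}

We replace \eqref{cartan} by integral equations. They are solved in Section \ref{secfix}, with
the help of a linear estimate proved in Section \ref{secwave}.

\begin{prp}\label{pfix}
Under the hypotheses of Theorem \ref{main}, there are $\phi$ and $\cU$ of class $C^{N-2}$, with
\[
\|\phi\|_{(N+1)}\lesssim\ep,\qquad\|\cU\|_{N+1}\lesssim\ep^2,
\]
such that $\Box_g\phi=0$, $(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)$ and
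\begin{equation}\label{fix}
\wt\omega=PF,\qquad\wt e=PG,\qquad\int_{\Sigma_0}F=0,\qquad\int_{\Sigma_0}G=0,\qquad
b-b_\phi\in\mathcal T.
\end{equation}
Here
\begin{equation}\label{FG}
\begin{gathered}
F=\cR-\omega\wedge\omega-d\omega_b,\qquad
G=-\wt\omega\wedge e-\omega_b\wedge\wt e-\tfrac12\chi'JL\,dq\wedge d\theta,\\
b_\phi(\theta)=-\int_0^\infty\big(\zeta(\partial_r\phi)^2\big)(T,r,\theta)\,r\,dr.
\end{gathered}
\end{equation}
\end{prp}

Since $\omega\wedge\omega=\omega_b\wedge\wt\omega+\wt\omega\wedge\omega$, we deduce from
\eqref{Z1}, \eqref{sizes} and Lemma \ref{shell}(i) that
\begin{equation}\label{cons}
[\cR]_N\lesssim\ep^2\Phi^2\tau_-^{-2},\qquad\|F\|_{N,v_0}+\|G\|_{N,v_1}\lesssim\ep^2.
\end{equation}
The last two propositions concern this solution. They are proved in Sections \ref{secbianchi}
and \ref{secint}.

\begin{prp}\label{pbianchi}
The equations \eqref{cartan} hold on $M$.
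\end{prp}

\begin{prp}\label{pint}
We have $\|\wt e\|_{N-3,\tau_-\hat v}\lesssim\ep^2$ and
$|b-b_\phi|\lesssim\ep^2(1+T)^{-\frac12}$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{alg} and Proposition \ref{pbianchi}, $(\phi,g)$ solves \eqref{sys}. The estimates
for $\phi$ follow from \eqref{Z1}, the inequality $(1+q_+)^{1+\delta}\lesssim\tau_-w$, and
$|\phi|_{N-1}\lesssim[\phi]_{N+1}\lesssim\ep\Phi$.

We have $\wt g=m_{\alpha\beta}\wt e^\alpha(2e_b^\beta+\wt e^\beta)$, so
$[\wt g]_k\lesssim[\wt e]_k$ for $3\le k\le N+1$. With $k=N-3$, Proposition \ref{pint} gives
\eqref{m2}. With $k=N+1$ we get $[\partial\wt g]_N\lesssim\ep^2v_1$. This gives \eqref{m1} by
Lemma \ref{shell}(ii), because
\[
\|(1+q_+)^{1+\delta}v_1\|_{L^2}^2\lesssim\int_0^t\frac{dr}{\tau_+}
+\int_t^\infty\frac{dr}{\tau_-^{1+2\delta}}\lesssim1.
\]
Finally $\partial_q=\partial_r-\frac12L$, and $\tau_-\simeq\tau_+$ where $\zeta\ne1$. So
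\eqref{Z1} and \eqref{Z2} give
$|(\partial_q\phi)^2-\zeta(\partial_r\phi)^2|\lesssim\ep^2\Phi^2/(\tau_+\tau_-)$. At $t=T$ the
integral of this quantity against $r\,dr$ is $O(\ep^2/(1+T))$. Hence \eqref{m3} follows from
Proposition \ref{pint}.
\end{proof}

\section{The homotopy operator}\label{secP}

We prove Proposition \ref{pP}. We first regularize the form, then integrate it from infinity,
and finally treat what is left in $\Din$. At each step the homotopy identity is an instance of
Cartan's formula $d\iota_X+\iota_Xd=\mathcal L_X$. For the estimates we assume
$\|F\|^-_{k,v}\le1$.

\paragraph{Regularization.}
Let $\mathcal K$ be the set of kernels on $\R^2$, supported in $|x|\le\frac14$, whose Fourier
transform is a symbol of order $-1$. For $K\in\mathcal K$, convolution in $x$ satisfies
\begin{equation}\label{conv}
\|K*f\|_{k,v}\lesssim\|f\|^-_{k,v}.
\end{equation}
Indeed $K*$ and $\partial_iK*$ are bounded on $L^2$ by Plancherel's theorem, and the
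$\frac14$-neighbourhood of a shell is covered by three shells which meet it. This settles
$k=0$. Moreover $K*$ commutes with $\partial_\alpha$ and $t\partial_\alpha$, while
\[
[x^i\partial_t,K*]=(x^iK)*\partial_t,\qquad[x^i\partial_j,K*]=\partial_j(x^iK)*,
\]
and the new kernels are in $\mathcal K$. So $Z^I(K*f)$ is a sum of terms $K'*Z^{I'}f$ with
$K'\in\mathcal K$ and $|I'|\le|I|$, and \eqref{conv} follows.

Let $\Gamma$ be the product of $\frac1{2\pi}\log|x|$ by a cut-off function supported in
$|x|\le\frac14$ and equal to $1$ near $0$. Then $\Delta\Gamma=\delta_0-\kappa$, with
$\kappa\in C_c^\infty$ and $\int\kappa=1$. Hence $\kappa$ and $\partial_i\Gamma$ belong to
$\mathcal K$. We set
\[
\bar F=\kappa*F,\qquad P_0F=\sum_{i=1,2}\iota_{\partial_i}(\partial_i\Gamma*F).
\]
The map $F\mapsto\bar F$ commutes with $d$ and preserves $\int_{\Sigma_t}F$, and
\begin{equation}\label{hom0}
F-\bar F=dP_0F+P_0\,dF,\qquad[\bar F]_k+[P_0F]_k\lesssim v.
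\end{equation}
The bound on $\int_{\Sigma_0}F$ follows from Lemma \ref{shell}(iii), applied to $\bar F$.

\paragraph{Integration from infinity.}
For $r>0$ let $QF=-\int_r^\infty\iota_{\partial_r}F\,dr'$, where we integrate the coefficients in
the coordinates $(t,r,\theta)$. Then $dQ+Qd=1$ on forms with the stated decay. We claim that
\begin{equation}\label{Qest}
|QF|_k\lesssim\tau_-|F|_k+\frac1r\int_r^\infty|F|_k\,r'dr'\qquad\text{on }\Dout.
\end{equation}
To see this, apply \eqref{Z2} to the polar coefficients. A derivative $\partial_r$ removes the
integral, and gives the first term. The derivatives $L^j\partial_\theta^l$ commute with the
integral, and $r^j\le r'^j$. Passing between polar and Cartesian coefficients produces a factor
$1$ or $r'/r$. This proves \eqref{Qest}. By Lemma \ref{shell}(iii), the quadratic means of
$\mathbf 1_{\Dout}|Q\bar F|_k$ on shells are $O(v^*)$.

What is left is the form
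\begin{equation}\label{hom1}
F^c:=F-d(\zeta QF)-\zeta Q\,dF=(1-\zeta)F-d\zeta\wedge QF,
\end{equation}
which is supported in $r\le\frac{1+t}3$. We have $d(F^c)=(dF)^c$. If $F$ is a $2$-form, then
$Q\,dF$ is a multiple of $dt\wedge d\theta$, so $\int_{\Sigma_t}F^c=\int_{\Sigma_t}F$ by Stokes'
theorem. Since $|d\zeta|_k\lesssim(1+t)^{-1}$ and $\tau_-v\lesssim v^*$,
\begin{equation}\label{Fc}
[\zeta Q\bar F]_k\lesssim v^*,\qquad[\bar F^c]_k\lesssim v^*/(1+t).
\end{equation}

\paragraph{The compactly supported part.}
We use the coordinates $y^0=\log(1+t)$, $y^i=x^i/(1+t)$, and forms supported in the set
$\{|y^1|,|y^2|\le\frac13\}\subset\Din$. Fix $\gamma\in C_c^\infty(-\frac13,\frac13)$ with integral
$1$. For $i=1,2$, let $\iota_i$ be the contraction with $\partial/\partial y^i$ and set, without
summation,
\[
\pi_iF=\gamma(y^i)\,dy^i\wedge\int_\R\iota_iF\,dy^i,\qquad
B_iF=\int_{-\infty}^{y^i}\iota_i(F-\pi_iF)\,dy^i.
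\]
These operators preserve the support condition, $\pi_i$ commutes with $d$, and
$dB_i+B_id=1-\pi_i$. Therefore $B=B_1+B_2\pi_1$ satisfies, on $2$-forms,
\begin{equation}\label{hom2}
F-dBF-B\,dF=\pi_2\pi_1F=\Big(\int_{\Sigma_t}F\Big)\xi,\qquad
\xi=\gamma(y^1)\gamma(y^2)\,dy^1\wedge dy^2.
\end{equation}
The operator $B$ commutes with $\partial/\partial y^0$, and is bounded on the Sobolev spaces in
$(y^1,y^2)$. By \eqref{Z1}, the derivatives $\partial/\partial y^\alpha$ are equivalent on $\Din$
to the fields $Z$. The coefficients of a $p$-form in the coordinates $y$ are $(1+t)^p$ times the
Cartesian ones, up to an invertible matrix smooth in $(y^1,y^2)$. Hence
\begin{equation}\label{Best}
\sup_r\,[BF]_k(t,r)\lesssim(1+t)\sup_r\,[F]_k(t,r).
\end{equation}

\paragraph{Conclusion.}
We define
\begin{equation}\label{defP}
PF=P_0F+\zeta Q\bar F+B\bar F^c.
\end{equation}
Each term preserves $C_c^\infty(M)$. Adding \eqref{hom0}, \eqref{hom1} for $\bar F$ and
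\eqref{hom2} for $\bar F^c$, we get \eqref{hom}. On $\Din\cap\Sigma_t$, which is covered by a
bounded number of shells, $v^*$ is comparable to $v^*(t,0)$. So \eqref{Pest} follows from
\eqref{hom0}, \eqref{Fc} and \eqref{Best}.\qed

\section{Weighted $L^2$ estimate for the wave equation}\label{secwave}

\begin{prp}\label{pwave}
Let $4\le k\le N+1$. Let $\fg^{\mu\nu}=m^{\mu\nu}+H^{\mu\nu}$ be smooth and symmetric, with
$[H]_k\le\eta\,\tau_-/\tau_+$, where $\eta\log(2+T)$ is small enough. If
$\phi,f^\mu\in C_c^\infty(M)$ satisfy $\partial_\mu(\fg^{\mu\nu}\partial_\nu\phi+f^\mu)=0$, then
\[
\|\phi\|_{(k)}\lesssim D:=\|\phi(0)\|_{H^k_\delta}+\|\partial_t\phi(0)\|_{H^{k-1}_{\delta+1}}
+\log(2+T)\sup_t\|\tau_+w|f|_k\|_{L^2}.
\]
\end{prp}

\begin{proof}
Let $\cN(t)=\|w|\phi|_k\|_{L^2(\Sigma_t)}$. We note that
$|H|+\tau_-|\partial H|\lesssim\eta\tau_-/\tau_+$, and that $w$ is a function of $q$ with
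$0\le w'\lesssim w/\tau_-$.

\medskip\noindent\emph{Commutation.}
The vector field $W^\mu=\fg^{\mu\nu}\partial_\nu\phi+f^\mu$ is divergence free. Let
$\hat Z=\mathcal L_Z$ for $Z\ne S$, and $\hat S=\mathcal L_S+2$. As the fields $Z$ are affine,
$\hat Z$ preserves divergence free vector fields. It sends $m^{\mu\nu}\partial_\nu\phi$ to
$m^{\mu\nu}\partial_\nu Z\phi$. Hence, for $|I|\le k$, the field $W_I=\hat Z^IW$ is divergence
free and
\[
W_I^\mu=\fg^{\mu\nu}\partial_\nu Z^I\phi+V_I^\mu,\qquad
|V_I|\lesssim|f|_k+\frac1{\tau_-}\sum_{\substack{i,j\le k\\ i+j\le k+1}}|H|_i|\phi|_j.
\]
One of $i,j$ is at most $k-2$. So Lemma \ref{shell}(i) and (ii) give
\begin{equation}\label{V}
\|wV_I\|_{L^2}\lesssim\frac1{1+t}\Big(\eta\,\cN(t)+\frac D{\log(2+T)}\Big).
\end{equation}

\medskip\noindent\emph{The initial slice.}
At $t=0$ we have $\tau_\pm=1+r$, so that the three quantities compared in the second part of
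\eqref{Z1} are equivalent. We eliminate time derivatives by means of
$\partial_t^2\phi=\Delta\phi+\partial_\mu(H^{\mu\nu}\partial_\nu\phi+f^\mu)$, and get
\[
\cN(0)\lesssim D+\|\tau_+w|H\partial\phi+f|_{k-1}\|_{L^2}\lesssim D+\eta\,\cN(0).
\]
Hence $\cN(0)\lesssim D$, and $\|(1+r)w|W|_{k-1}\|_{L^2(\Sigma_0)}\lesssim D$.

The function $W_I^0$ is a sum of terms $a\,\partial^\alpha W^\mu$ with $|\alpha|\le k$, where $a$
is a polynomial of degree at most $|\alpha|$, and $\mu=0$ if $|\alpha|=k$. Since
$\partial_tW^0=-\partial_iW^i$, each term of order $k$ contains a space derivative, which we move
outside. Thus, at $t=0$,
\begin{equation}\label{W0}
W_I^0=p_0+\partial_1p_1+\partial_2p_2,\qquad
\|(1+r)wp_0\|_{L^2}+\|wp_1\|_{L^2}+\|wp_2\|_{L^2}\lesssim D.
\end{equation}

\medskip\noindent\emph{The backward problem.}
Fix $t_0\le T$ and $z_0,z_1\in C_c^\infty(\Sigma_{t_0})$ with
$\|z_0/w\|_{H^1}+\|z_1/w\|_{L^2}\le1$. Let $z$ solve
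$\partial_\mu(\fg^{\mu\nu}\partial_\nu z)=0$, with
$(z,\fg^{0\nu}\partial_\nu z)=(z_0,z_1)$ at $t=t_0$. The energy current
\[
j^\mu=-\fg^{\mu\nu}\partial_\nu z\,\partial_tz
+\tfrac12\delta^\mu_0\,\fg^{\alpha\beta}\partial_\alpha z\,\partial_\beta z
\]
satisfies $j^0\simeq|\partial z|^2$,
$\partial_\mu j^\mu=\frac12\partial_tH^{\alpha\beta}\partial_\alpha z\,\partial_\beta z$ and
$j^0-j^r=\frac12(Lz)^2+\frac12(Uz)^2+O(|H||\partial z|^2)$. Therefore
\[
\frac d{dt}\int\frac{j^0}{w^2}=\int\frac{\partial_\mu j^\mu}{w^2}
+\int\frac{2w'}{w^3}(j^0-j^r)\ge-\frac{C\eta}{1+t}\int\frac{j^0}{w^2}.
\]
As $(1+T)^{C\eta}\lesssim1$, we obtain
\begin{equation}\label{z1}
\|w^{-1}\partial z\|_{L^2}\lesssim1\qquad\text{for }t\le t_0.
\end{equation}
Let $\bar z(t)$ be the mean of $z$ on $\Din\cap\Sigma_t$. Then $|\bar z(t_0)|\lesssim1$, and by
\eqref{z1}
\[
|\bar z'(t)|\lesssim\frac{\|\partial z\|_{L^2(\Din\cap\Sigma_t)}}{1+t}
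\lesssim\frac1{(1+t)\log^2(2+t)}.
\]
This is integrable, which is the reason for the logarithm in $w$. So $|\bar z(0)|\lesssim1$. At
$t=0$, the Poincar\'e and trace inequalities now bound $z$ in $L^2$ on the disc $r\le\frac12$ and
on its boundary. Outside this disc we use
\[
2\delta\int_{1/2}^\infty r^{-1-2\delta}z^2\,dr
=4^\delta z^2|_{r=1/2}+2\int_{1/2}^\infty r^{-2\delta}z\,\partial_rz\,dr
\]
and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{z2}
\|(1+r)^{-1}w^{-1}z\|_{L^2(\Sigma_0)}\lesssim1.
\end{equation}

\medskip\noindent\emph{Duality.}
We integrate over $[0,t_0]\times\R^2$ the identity
\[
\partial_\mu\big(zW_I^\mu-Z^I\phi\,\fg^{\mu\nu}\partial_\nu z\big)=V_I^\mu\partial_\mu z,
\]
use \eqref{V}--\eqref{z2}, and take the supremum over $z_0,z_1$. This gives
\[
\cN(t_0)+\sum_{|I|\le k}\|wW_I^0\|_{H^{-1}(\Sigma_{t_0})}
\lesssim D+\eta\int_0^{t_0}\frac{\cN(t)}{1+t}\,dt.
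\]
By Gronwall's inequality the left-hand side is $O(D)$. The bound on $w\,\partial_iZ^I\phi$ in
$H^{-1}$ follows from that on $\cN$. For the time derivative we write
$\fg^{00}\partial_tZ^I\phi=W_I^0-V_I^0-\fg^{0i}\partial_iZ^I\phi$, and use that bounded
Lipschitz functions are multipliers of $H^{-1}$.
\end{proof}

\section{Construction of the fixed point}\label{secfix}

We start with the terms which are quadratic in $\phi$.

\begin{lm}\label{bil}
Let $5\le k\le N+1$, $\phi,\phi'\in C_c^\infty(M)$ and $[a]_k\le1$. Then
\[
\|a\,\partial\phi\,\partial\phi'\|^-_{k,v_0}
+\Big\|\int_0^\infty(\zeta\,\partial_r\phi\,\partial_r\phi')(T,r,\cdot)\,r\,dr\Big\|_{W^{k,2}}
\lesssim\|\phi\|_{(k)}\|\phi'\|_{(k)}.
\]
\end{lm}

\begin{proof}
We may assume that both norms on the right equal $1$. Expand
$Z^I(a\,\partial\phi\,\partial\phi')$ for $|I|\le k$. Apart from
$a\,\partial Z^I\phi\,\partial\phi'$ and the symmetric term, all the terms are bounded by
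$\tau_-^{-2}|a|_i|\phi|_j|\phi'|_l$, with $i,j,l\le k$ and $i+j+l\le k+2$. At most one of these
indices exceeds $k-2$. By Lemma \ref{shell}(i), the averages $[\,\cdot\,]_0$ of these terms are
$O(\Phi^2\tau_-^{-2})$, hence $O(v_0)$.

The bound in $H^{-1}$ allows us to write $\partial Z^I\phi=f_0+\partial_if_i$ with
$[f_j]_0\lesssim\Phi$. The function $h=a\,\partial\phi'$ satisfies
$|h|+|\nabla h|\lesssim\Phi/\tau_-$. So
\[
h\,\partial Z^I\phi=(hf_0-f_i\partial_ih)+\partial_i(hf_i)
\]
is a decomposition of the required form, since $\Phi^2/\tau_-\le v_0$.

For the integral, we apply at most $k$ derivatives $\partial_\theta$. When $k$ of them fall on
$\phi$, we integrate by parts in $r$, and the integrand against $r\,dr$ becomes
$-\partial_\theta^k\phi\;r^{-1}\partial_r(r\zeta\partial_r\phi')$. We do the same for $\phi'$.
All the integrands then have averages $O(\Phi^2\tau_-^{-2})$. We conclude by
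Lemma \ref{shell}(iii), as $\tau_+v_0^*\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pfix}]
Say that $\cU$ is regular if $b,J$ are smooth and $\wt\omega,\wt e\in C_c^\infty(M)$. Take a
regular $\cU$ with $\|\cU\|_{N+1}\le\eta$, where $\eta\log(2+T)$ is small. Take also data in
$C_c^\infty(\R^2)$, of norm at most $2\ep$ in $H^{N+1}_\delta\times H^N_{\delta+1}$.

\medskip\noindent\emph{The map.}
Let $\phi\in C_c^\infty(M)$ solve the linear equation $\Box_g\phi=0$ with these data, and define
$\cR$ by \eqref{defR}. We define a new regular element $\cU^+$ by setting, in this order,
\begin{align*}
b^+&=b_\phi+\ell,& F&=\cR-\omega\wedge\omega-d\omega_{b^+},&\wt\omega^+&=PF,\\
J^+&\in\mathcal T,& G&=-\wt\omega^+\wedge e-\omega_b\wedge\wt e
-\tfrac12\chi'J^+L\,dq\wedge d\theta,&\wt e^+&=PG.
\end{align*}
Here $\ell$ and $J^+$ are the elements of $\mathcal T$ for which $\int_{\Sigma_0}F$ and
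$\int_{\Sigma_0}G$ vanish. They exist and are unique by \eqref{iso}.

\medskip\noindent\emph{Bounds.}
The matrix $\fg^{\mu\nu}=\sqrt{|\det g|}\,g^{\mu\nu}$ and the coefficients of $\cR$ are convergent
power series in $e-dx$. By the product rule in Lemma \ref{shell}(i), they are Lipschitz functions
of $e$ for $[\,\cdot\,]_k$, $k=N,N+1$. By \eqref{sizes}, Proposition \ref{pwave} applies and gives
$\|\phi\|_{(N+1)}\lesssim\ep$. Lemma \ref{bil} and the bound
$[\omega\wedge\omega]_{N+1}\lesssim\eta^2v_1/\tau_+$ give
\[
\|b_\phi\|_{W^{N+1,2}}+\|\cR-\omega\wedge\omega\|^-_{N+1,v_0}\lesssim\ep^2+\eta^2.
\]
By Proposition \ref{pP} and \eqref{star}, the same bound holds for $\ell$ and for
$\|\wt\omega^+\|_{N+1,v_1}$. Since $v_2/\tau_+\le v_1$, it then holds for
$\|\wt\omega^+\wedge e+\omega_b\wedge\wt e\|_{N+1,v_1}$. By Proposition \ref{pP} again, it holds
for $J^+$ and for $\|\wt e^+\|_{N+1,v_2}$. Thus
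\[
\|\cU^+\|_{N+1}\le C_1(\ep^2+\eta^2),
\]
with $C_1$ independent of $\eta$. We choose $\eta=2C_1\ep^2$. If $c$ is small, then
$\eta\log(2+T)$ is small and $\|\cU^+\|_{N+1}\le\eta$.

\medskip\noindent\emph{Differences.}
Consider two such elements $\cU_1,\cU_2$, with solutions $\phi^1,\phi^2$ whose data are at
distance $D_0$. The function $\phi^1-\phi^2$ solves the equation of Proposition \ref{pwave} for
$\fg_1$, with $f=(\fg_1-\fg_2)\partial\phi^2$. By \eqref{Z1} and \eqref{sizes},
$[f]_N\lesssim\tau_+^{-1}\|\cU_1-\cU_2\|_N[\phi^2]_{N+1}$. Hence
\begin{equation}\label{dphi}
\|\phi^1-\phi^2\|_{(N)}\lesssim D_0+\ep\log(2+T)\|\cU_1-\cU_2\|_N.
\end{equation}
We now repeat the previous estimates with $k=N$, replacing one factor at a time by a difference.
A difference of scalar fields is multiplied by a factor $O(\ep)$, and a difference of the
unknowns $\cU_i$ by a factor $O(\ep^2)$. So
\begin{equation}\label{dU}
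\|\cU_1^+-\cU_2^+\|_N\le C\ep D_0+C\ep^2\log(2+T)\|\cU_1-\cU_2\|_N
\le C\ep D_0+\tfrac12\|\cU_1-\cU_2\|_N,
\end{equation}
if $c$ is small.

\medskip\noindent\emph{The limit.}
We start from $\cU=0$ and iterate. At step $j$ we use data in $C_c^\infty$ at distance at most
$2^{-j}\ep$ from $(\phi_0,\phi_1)$. By \eqref{dU} and \eqref{dphi}, the successive differences are
summable in the norms $\|\cdot\|_N$ and $\|\cdot\|_{(N)}$. In particular the iterates converge
locally in $C^{N-2}$. The bounds of order $N+1$ pass to the limit by weak compactness. The forms
$F$ and $G$ converge in the norm $\|\cdot\|_{N-1,v_1}$, so the limit satisfies \eqref{fix} by
Proposition \ref{pP}.
\end{proof}

\section{The Bianchi identities}\label{secbianchi}

\begin{proof}[Proof of Proposition \ref{pbianchi}]
By \eqref{back} and \eqref{FG}, the errors in \eqref{cartan} are
\[
E:=d\omega+\omega\wedge\omega-\cR=d\wt\omega-F,\qquad
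\Theta:=de+\omega\wedge e=d\wt e-G.
\]
The norms $\|E\|_{0,v_1}$ and $\|\Theta\|_{0,v_2}$ are finite. We have $dE=-dF$ and $d\Theta=-dG$.
So \eqref{hom}, \eqref{fix} and Stokes' theorem give
\[
E=P\,dE+\Big(\int_{[0,t]\times\R^2}dE\Big)\xi,\qquad
\Theta=P\,d\Theta+\Big(\int_{[0,t]\times\R^2}d\Theta\Big)\xi.
\]
By Lemma \ref{shell}(iii) and \eqref{star}, the two integrals are $O\big((1+t)\|dE\|_{0,v_0}\big)$
and $O\big((1+t)^2\|d\Theta\|_{0,v_1}\big)$. On $\Din$ we have $v_1\simeq(1+t)^{-1}$ and
$v_2\simeq1$. Together with \eqref{Pest}, this yields
\begin{equation}\label{ET}
\|E\|_{0,v_1}\lesssim\|dE\|_{0,v_0},\qquad\|\Theta\|_{0,v_2}\lesssim\|d\Theta\|_{0,v_1}.
\end{equation}

Let $\omega'=\omega-\omega_g$. Then $\omega'\wedge e=\Theta$, so $|\omega'|\lesssim|\Theta|$. We
differentiate the definitions of $E$ and $\Theta$, and use Lemma \ref{alg}:
\[
dE+\omega\wedge E-E\wedge\omega=\cR\wedge\omega'-\omega'\wedge\cR,\qquad
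d\Theta+\omega\wedge\Theta=E\wedge e.
\]
We have $|\omega|\lesssim\ep^2/\tau_+$, $|\cR|\lesssim\ep^2/(\tau_+\tau_-)$ and
$v_1/\tau_+\le v_0$. Thus \eqref{ET} implies
\[
\|E\|_{0,v_1}\lesssim\ep^2\big(\|E\|_{0,v_1}+\|\Theta\|_{0,v_2}\big),\qquad
\|\Theta\|_{0,v_2}\lesssim\|E\|_{0,v_1}+\ep^2\|\Theta\|_{0,v_2}.
\]
For small $\ep$ this forces $E=0$ and $\Theta=0$.
\end{proof}

\section{Improvement of the estimates in the interior}\label{secint}

We have not yet used the value of $b_\phi$. Its role is to cancel the main part of the curvature
along each ray of $\Sigma_T$.

\begin{proof}[Proof of Proposition \ref{pint}]
Let $n=N-3\ge4$, and
\[
X=\|\wt\omega\|_{n,\hat v},\qquad Y=\ep^2(1+X).
\]
These numbers are finite because $T$ is finite. The main point is to show that $X\lesssim Y$.

\medskip\noindent\emph{The main part of $F$.}
We have $d\phi=\partial_r\phi\,dq+L\phi\,dt+\partial_\theta\phi\,d\theta$ and
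$|\phi|_{n+2}\lesssim\ep\Phi$. So $|d\phi-\partial_r\phi\,dq|_{n+1}\lesssim\ep\Phi/\tau_+$ on
$\Dout$. If we replace $d\phi$ by $\partial_r\phi\,dq$ and $e$ by $dx$ in \eqref{defR}, we find
\[
(\partial_r\phi)^2dq\wedge(L^\alpha dx^\beta-L^\beta dx^\alpha)
=-r(\partial_r\phi)^2\Lambda^{\alpha\beta}dq\wedge d\theta.
\]
By \eqref{sizes}, and since $\tau_-\simeq\tau_+$ where $\zeta\ne1$, it follows that on $M$
\[
\big|\cR+\zeta r(\partial_r\phi)^2\Lambda\,dq\wedge d\theta\big|_{n+1}
\lesssim\frac{\ep^2\Phi^2}{\tau_+\tau_-}\lesssim\frac{\ep^2\hat v}{\tau_+}.
\]
We also have $|\omega\wedge\omega|_{n+1}\lesssim Y\hat v/\tau_+$. For $q\ge0$ this holds because
$\hat v=v_1$. For $q\le0$ we have $\omega=\wt\omega$, and in each product one factor carries at
most $n-2$ derivatives, so that it is $O(X\hat v)$. Consequently
\begin{equation}\label{split}
F=\lambda\,\Lambda\,dq\wedge d\theta+F',\qquad
\lambda=-\zeta r(\partial_r\phi)^2-(q\chi)''b,\qquad|F'|_{n+1}\lesssim Y\hat v/\tau_+.
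\end{equation}
In particular
\begin{equation}\label{Fb}
|F|_{n+1}\lesssim Y\tau_+^{-1}\tau_-^{-\frac32},\qquad
\int_0^\infty|F'|_{n+1}\,\tau_+\,dr\lesssim Y(1+t)^{-\frac12}.
\end{equation}

Let $\ell=b-b_\phi\in\mathcal T$. At $t=T$ we have $\int_0^\infty\lambda\,dr=-\ell$. By
Proposition \ref{pbianchi}, $F=d\wt\omega$, so $\int_{\Sigma_T}F=0$. This reads
$\int\ell\Lambda\,d\theta=\int_{\Sigma_T}F'$. By \eqref{iso} and \eqref{Fb},
\begin{equation}\label{ell}
\|\ell\|_{C^n}\lesssim Y(1+T)^{-\frac12}.
\end{equation}

\medskip\noindent\emph{The radial primitive.}
Write $QF=A_t\,dt+A_\theta\,d\theta$ for $r>0$. As $F$ is closed we have $dQF=F$, and in
particular
\begin{equation}\label{dA}
\partial_rA_\theta=F_{r\theta},\qquad\partial_tA_\theta=F_{t\theta}+\partial_\theta A_t.
\end{equation}
The first term of $F$ in \eqref{split} has no $dr\wedge dt$ component, so
$A_t=-\int_r^\infty F'_{rt}\,dr'$. Assume that $r\le t$. By \eqref{Fb} and \eqref{Qest},
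\begin{equation}\label{At}
\sum_{l\le n+1}|\partial_\theta^lA_t|+\mathbf 1_{\Dout}|A_t|_{n+1}\lesssim Y(1+t)^{-\frac32}.
\end{equation}
Let $l\le n$. By \eqref{Fb}, \eqref{dA} and \eqref{At}, the derivatives of
$\partial_\theta^lA_\theta$ in $r$ and in $t$ are $O(Y\tau_-^{-3/2})$. Its limit at
$(t,r)=(T,0)$ is
\[
\partial_\theta^l\Big(\ell\Lambda-\int_0^\infty F'_{r\theta}(T,r,\theta)\,dr\Big)
=O\big(Y(1+T)^{-\frac12}\big).
\]
We integrate along the segments from $(T,0)$ to $(T,r)$ and from $(T,r)$ to $(t,r)$. On this path
$|q|$ decreases at unit speed from $T$ to $t-r$. Hence
$|\partial_\theta^lA_\theta|\lesssim Y\tau_-^{-1/2}$.

Since $dq(L)=0$, \eqref{dA} also gives
$LA_\theta=F'_{t\theta}+F'_{r\theta}+\partial_\theta A_t$. By \eqref{Z2}, on $\Dout\cap\{r\le t\}$,
\[
|A_\theta|_n\lesssim\sum_{l\le n}|\partial_\theta^lA_\theta|+\tau_-|\partial_rA_\theta|_{n-1}
+r|LA_\theta|_{n-1}\lesssim Y\tau_-^{-\frac12}.
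\]
With \eqref{At}, this proves for $r\le t$ that
\begin{equation}\label{QF}
|QF|_n\lesssim Y\hat v\qquad\text{on }\Dout.
\end{equation}
For $r\ge t$ we have $\hat v=v_1$, and \eqref{QF} follows from \eqref{cons} and \eqref{Qest}.

\medskip\noindent\emph{Conclusion.}
We estimate the three terms of $\wt\omega=PF$ in \eqref{defP}. First
$[P_0F]_N\lesssim\ep^2v_0\lesssim\ep^2\hat v$, by \eqref{cons} and \eqref{conv}. By \eqref{Qest}
it follows that $|QP_0F|_{n+1}\lesssim\ep^2v_1$ on $\Dout$, and so
$|dQP_0F|_n\lesssim\ep^2v_1/\tau_-\lesssim\ep^2\hat v$. Now $\bar F=F-dP_0F$, whence
\[
Q\bar F=QF-P_0F+dQP_0F.
\]
Therefore \eqref{QF} also holds for $Q\bar F$. By \eqref{Fb} and \eqref{conv} we have
$[\bar F]_n\lesssim Y\tau_+^{-1}\tau_-^{-3/2}$. These two bounds give
$[\bar F^c]_n\lesssim Y(1+t)^{-5/2}$, and \eqref{Best} gives $[B\bar F^c]_n\lesssim Y\hat v$.

We have shown that $X\lesssim\ep^2(1+X)$. For small $\ep$, both $X$ and $Y$ are thus $O(\ep^2)$,
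and \eqref{ell} is the required bound on $b-b_\phi$. The last two terms of $G$ in \eqref{FG} are
supported in $q\ge1$, where $\hat v=v_1$. So $\|G\|_{n,\hat v}\lesssim\ep^2$. By \eqref{Pest} and
\eqref{star}, $\wt e=PG$ satisfies $\|\wt e\|_{n,\tau_-\hat v}\lesssim\ep^2$.
\end{proof}

\appendix
\section{Estimates on shells}\label{app}

\begin{proof}[Proof of Lemma \ref{shell}]
(i) Suppose that $r\le2\tau_-$. Then $|\mathcal S|\simeq\tau_-^2$, and each point of $\mathcal S$
lies in a disc of radius $\tau_-/4$ contained in $\mathcal S$. We rescale this disc, and apply the
embedding $H^2\subset L^\infty$ and \eqref{Z1}. Suppose that $r\ge2\tau_-$. Then $|x'|\simeq r$ on
$\mathcal S$. We apply the same embedding in the variables $(|x'|-r)/\tau_-$ and $\theta$, and use
$\tau_-^i|\partial_r^i\partial_\theta^lf|\lesssim|f|_{i+l}$. In both cases
$\sup_{\mathcal S}|f|\lesssim[f]_2$, and we apply this to $Z^If$. The product rule follows, because
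for $k\ge3$ one factor in each term of Leibniz's formula carries at most $k-2$ derivatives.

(ii) The shell with centre $(t,r)$ contains $x'$ if $\big|r-|x'|\big|\le\frac15\tau_-(t,|x'|)$, and
only if $\big|r-|x'|\big|\le\frac13\tau_-(t,|x'|)$. The claim follows by Fubini's theorem.

(iii) Let $\mathcal J=[r,r+\tau_-/4]$. Then $\int_{\mathcal J}\tau_+v\,dr'\simeq\tau_+\tau_-v$, so
$\tau_-v\lesssim v^*$. The oscillation of $\tau_+v^*$ on a shell is $O(\tau_+\tau_-v)$, so $v^*$ is
a weight. By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal J}\|f\|_{L^2(\Sp)}\,r'dr'\lesssim|\mathcal S|\,[f]_0
\lesssim\|f\|_{0,v}\int_{\mathcal J}\tau_+v\,dr'.
\]
We sum over consecutive intervals of this form.
\end{proof}

\end{document}
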